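\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left\{#1\right\}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\mathsf e}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Inf}{Inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\begin{document}

\title{Multi-source invasion percolation on high-dimensional graphs}
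\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60K35; Secondary: 60C05, 05C80, 82B43}

\begin{abstract}
Give the edges of an $n$-vertex graph independent random weights, run invasion percolation from $k$ uniformly random sources, and let $M_n$ be the size of the largest of the resulting trees. On the complete graph, $M_n/n$ is known to drop from $1$ to $0$ at $k\asymp n^{1/3}$, and Addario-Berry and Barrett predicted the same behaviour on other high-dimensional graphs. We prove this for the hypercube, for high-dimensional tori and for random regular graphs. Moreover, on every transitive graph satisfying the triangle condition, and for every $k$, we show that the tree containing a typical vertex has size of order $\min(n,(n/k)^{3/2})$. On such graphs, $M_n/n\to0$ in probability if and only if $k/n^{1/3}\to\infty$.

There are two main ingredients. A decision-tree argument, valid on all transitive graphs, bounds the size of a tree in terms of its depth. A capacity argument then bounds the depth, by showing that an invasion approaches the critical point at the mean-field rate.
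\end{abstract}

\maketitle

\section{\bf Introduction}

Let $G=(V,E)$ be a finite connected graph with distinct positive edge weights, and let $\cS\subseteq V$ be a non-empty set of \emph{sources}. \emph{Invasion percolation} from $\cS$ builds a spanning forest $F(G,\cS)$ by the following rule.
\begin{itemize}
\item Initially the forest has no edges, and only the sources are invaded.
\item While some vertex is not invaded, add to the forest the lightest edge with exactly one invaded endpoint, and declare its other endpoint invaded.
\end{itemize}
Each tree of the forest contains one source. Write $T(x)$ for the vertex set of the tree containing $x$, and $M=\max_x|T(x)|$. In this paper $G$ has $n$ vertices and the weights are independent, with a common continuous law. Unless stated otherwise, $\cS$ is a uniformly random $k$-subset of $V$, independent of the weights. For a sequence of graphs $G_n$, indexed by their numbers of vertices, we write $k(n)$ and $M_n$.

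The model originates in the study of porous media \cite{CKLW,WW}. For the complete graph $K_n$, Logan, Molloy and Pra{\l}at \cite{LMP} showed that $M_n/n\to1$ in probability when $k\ll n^{1/3}$, and that $M_n/n\to0$ when $k$ exceeds $n^{1/3}$ by a suitable power of $\log n$. Addario-Berry and Barrett \cite{AB} removed the logarithms, which located the phase transition at $k\asymp n^{1/3}$. Their proof rests on exchangeability and on the exact law of the components of the critical random graph. In \cite[Section 4]{AB} they predicted that the theorem remains true for random regular graphs and for the hypercube, and raised the same question for high-dimensional tori.

We prove the theorem in all three settings, and find the order of the tree sizes throughout the range $1\le k\le n$ on a general class of transitive graphs. Let $\tau_p(x,y)$ be the probability that $x$ and $y$ are connected in Bernoulli$(p)$ bond percolation, and fix a vertex $o$. A connected vertex-transitive graph satisfies the \emph{triangle condition with constant $D\ge1$} if there is $p$ such that
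\begin{equation}\tag{T}\label{eq:T}
\sum_{y}\tau_p(o,y)\ge \frac{n^{1/3}}{D}\qquad\text{and}\qquad \sum_{y,z}\tau_p(o,y)\tau_p(y,z)\tau_p(z,o)\le D .
\end{equation}
This is a weak form of the condition of \cite{BCHSS}, as the triangle is only required to be bounded. We say that $(G_n)$ has a \emph{unique emerging giant} if, whenever $m_n\gg n^{2/3}$, there are $p_n$ for which the two largest percolation clusters $\cC^{(1)},\cC^{(2)}$ satisfy
\begin{equation}\tag{U}\label{eq:U}
|\cC^{(2)}|\ll n^{2/3}\ll|\cC^{(1)}|\ll m_n\qquad\text{in probability.}
\end{equation}

\begin{thm}\label{thm:main}
Let $(G_n)$ satisfy the triangle condition with a constant not depending on $n$.
\begin{itemize}
\item[(a)] $M_n/n\to0$ in probability if and only if $k(n)/n^{1/3}\to\infty$.
\item[(b)] If $(G_n)$ has a unique emerging giant, then $M_n/n\to1$ in probability if and only if $k(n)/n^{1/3}\to0$.
\end{itemize}
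\end{thm}

\begin{thm}\label{thm:size}
For every $D$ there are $c,C>0$ such that the following holds. Let $G$ satisfy the triangle condition with constant $D$, let $1\le k\le n$, and put $\mu=\min(n,(n/k)^{3/2})$. Then for all $\lambda\ge1$,
\[
\p{|T(o)|\ge\lambda\mu}\le C\exp(-c\lambda^{1/24})\qquad\text{and}\qquad \p{|T(o)|\le\mu/\lambda}\le C\lambda^{-1/6}.
\]
\end{thm}

\begin{thm}\label{thm:examples}
Let $G_n$ be one of the following.
\begin{itemize}
\item[(i)] The hypercube $\{0,1\}^d$, with $n=2^d$.
\item[(ii)] The torus $(\mathbb Z/m\mathbb Z)^d$, with $n=m^d$, either with nearest-neighbour edges and $d$ a sufficiently large constant, or with $d>6$ fixed and edges of sufficiently large fixed $\ell^\infty$-range.
\item[(iii)] A uniformly random $d$-regular graph, with $d\ge3$ fixed.
\end{itemize}
Then, in probability, $M_n/n\to1$ if $k(n)/n^{1/3}\to0$, and $M_n/n\to0$ if $k(n)/n^{1/3}\to\infty$.
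\end{thm}

\noindent{\bf Remarks.}

\smallskip\noindent$\star$ Theorem~\ref{thm:main} contains the main theorem of \cite{AB}. Indeed, on $K_n$ one eigenvalue of the matrix $\tau_p$ is its row sum and the others lie in $[0,1]$. So \eqref{eq:T} holds with $D=2$ when the row sum is $n^{1/3}$. Condition \eqref{eq:U} for $K_n$ follows from \cite{Luczak}.

\smallskip\noindent$\star$ By transitivity, $\p{M\ge u}\le(n/u)\p{|T(o)|\ge u}$. Hence if $k\gg n^{1/3}$, Theorem~\ref{thm:size} gives
\begin{equation}\label{eq:Mbound}
M_n\le C(n/k)^{3/2}\log^{24}(k^3/n)
\end{equation}
with high probability, and shows that this is optimal up to the logarithm. For $K_n$, a bound with the same power of $n/k$ appears in \cite{LMP}. Its correction factor is a power of $\log n$, which is smaller than ours for large $k$ but does not reach the transition.

\smallskip\noindent$\star$ Part (b) of Theorem~\ref{thm:main} needs some hypothesis beyond \eqref{eq:T}. Two copies of $K_{n/2}$ joined by a perfect matching satisfy \eqref{eq:T}. When $k\to\infty$, however, the invasion from a typical vertex finds a source before it uses a matching edge, so $M_n/n\le1/2+o(1)$ in probability.

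\subsection{Overview of the paper}
Section~\ref{sec:reduction} proves Theorems~\ref{thm:main} and~\ref{thm:size}, assuming one key estimate. We first show that on any transitive graph a tree of depth $L$ has at most about $Ln/k$ vertices. This uses the resampling argument of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}, and it replaces the exchangeability used in \cite{AB}. The key estimate, Proposition~\ref{prop:key}, says that after $t$ steps an invasion uses only weights at most about $t^{-1/2}$ above the critical value. It implies that the depth is at most of order $(n/k)^{1/2}$.

Section~\ref{sec:key} proves Proposition~\ref{prop:key} by combining a capacity bound, an escape estimate for a fixed set, and sprinkling. This scheme appears in the work of Bai, Gu and Peres \cite{BGP} on the minimal spanning forest of $\mathbb Z^d$, and a related capacity argument appears in \cite{onearm}. The argument of \cite{BGP} uses the estimate $\tau_{p_c}(0,x)\asymp|x|^{2-d}$ and a maximum principle which follows from it. Neither is available here, and Lemma~\ref{lem:hit} avoids them by counting pivotal edges.

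Section~\ref{sec:examples} proves Theorem~\ref{thm:examples}, and Section~\ref{sec:conc} lists what remains open.

\section{\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:size}, given a key estimate}\label{sec:reduction}

\subsection{Invasion from the sources and invasion from a point}
Run invasion percolation from a single vertex $x$, ignoring the sources; this is Prim's algorithm. List the vertices in order of invasion as $v_1=x,v_2,\dots,v_n$, and let $I_i=I_i(x)=\{v_1,\dots,v_i\}$. For $i<n$ let $W_i$ be the weight of the lightest edge leaving $I_i$. This edge joins $v_{i+1}$ to its \emph{parent}. Let $J=J(x)$ be the first index with $v_J\in\cS$. When $x$ is not specified, we take $x=o$.

Let $\cF_i$ be the $\sigma$-algebra generated by the edges touching $I_{i-1}$ and their weights. It determines $v_1,\dots,v_i$, and given $\cF_i$ the weights in $G\setminus I_{i-1}$ have their original law. An edge is \emph{$\beta$-open} if its weight is at most $\beta$, and a \emph{$\beta$-cluster} is a component of the graph of $\beta$-open edges.

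\begin{fact}\label{fact:prim}
{\rm(i)} We have $I_J(x)\subseteq T(x)$. The source of $T(x)$ is $\sigma(x):=v_J$, and the path $\gamma(x)$ from $x$ to $\sigma(x)$ in $F(G,\cS)$ consists of $v_J$ and its ancestors.

{\rm(ii)} For each $\beta$, the $\beta$-clusters are the blocks obtained by cutting the list $v_1,\dots,v_n$ after each index $i$ with $W_i>\beta$.
\end{fact}
\begin{proof}
The forest $F(G,\cS)$ is the minimum spanning tree of the multigraph obtained by identifying the sources. It therefore contains the lightest edge leaving any non-empty set without a source, which gives (i). For (ii), suppose $I_i$ consists of some complete $\beta$-clusters and a non-empty proper part of another. Then some $\beta$-open edge leaves $I_i$, and all such edges lie in the incomplete cluster. The claim follows by induction.
\end{proof}

In particular, adding sources refines the partition into trees, and a $\beta$-cluster with no source lies within one tree. Write $\ell(x)$ for the number of vertices of $\gamma(x)$. As the sources are independent of the weights,
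\begin{equation}\label{eq:J}
\p{J<j}\le(j-1)k/n\qquad\text{and}\qquad\p{J>j}\le e^{-jk/n}.
\end{equation}
Finally, if $X$ and $Y$ are independent uniformly random vertices, then
\begin{equation}\label{eq:XY}
\E{(M/n)^2}\le\p{\sigma(X)=\sigma(Y)}\le\E{M/n}.
\end{equation}

\subsection{Short paths force small trees}\label{sec:osss}
In this subsection $G$ is any finite connected transitive graph, and each vertex is a source independently with probability $h\in(0,1/2]$. If there is no source, we set $J=n$, $\ell(x)=\infty$ and $T(x)=V$, and leave $\sigma(x)$ undefined. Thus $\p{J>j}\le(1-h)^j$.

Fix $L\ge1$ and call $x$ \emph{shallow} if $\ell(x)\le L$. If $x$ is shallow, let $N(x)$ be the number of shallow vertices in $T(x)$; otherwise let $N(x)=0$. In a tree of size at least $2u$, either at least half the vertices are not shallow, or at least half have $N\ge u$. By transitivity,
\begin{equation}\label{eq:half}
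\p{|T(o)|\ge2u}\le2\p{\ell(o)>L}+2\p{N(o)\ge u}.
\end{equation}
We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable.

\begin{prop}\label{prop:osss}
There is an absolute constant $C$ such that $\|N(o)\|_r\le Cr(L+r)/h$ for all integers $r\ge1$.
\end{prop}
\begin{proof}
Take the weights uniform on $[0,1]$. Let $\omega$ be the configuration whose independent coordinates, indexed by $E\cup V$, are the weights and the source indicators. Fix vertices $y_1=o,y_2,\dots,y_r$. Let $\cE$ be the event that they are all shallow and lie in one tree. Let $g(\omega)$ be the source of that tree on $\cE$, and a special symbol $*$ otherwise. Let $\Inf_i$ be the probability that $g$ changes when coordinate $i$ is resampled. We claim that
\begin{equation}\label{eq:osss}
\E{|T(o)|\one_\cE}\le\p{\cE}+\frac2h\sum_{i\in E\cup V}\Inf_i .
\end{equation}

We follow \cite{OSSS}. The invasion from $x$ finds $\sigma(x)$ by reading coordinates one at a time, and reads only vertices of $I_J(x)$ and edges touching that set. Let $\omega^j$ be obtained from $\omega$ by replacing the first $j$ coordinates read with those of an independent copy. Condition on the first $j-1$ values read; these determine whether a $j$th coordinate is read, and which. Then $\omega^{j-1}$ has the unconditional law of $\omega$, and $\omega^j$ is obtained from it by resampling that coordinate. The last configuration in this sequence has the law of $\omega$ and is independent of $\sigma(x)$. Hence
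\[
\p{\sigma(x)=g}\le\sum_{s\in V}\p{\sigma(x)=s}\p{g=s}+\sum_i\p{i\text{ is read}}\Inf_i .
\]
By transitivity, $\sum_x\p{\sigma(x)=s}\le1$ and $\sum_x\p{v\in I_J(x)}=\E{J}\le1/h$ for all $s,v$. Summing over $x$ proves \eqref{eq:osss}.

We next bound the influences of the vertices. Let $\omega^+$ and $\omega^-$ be the configurations in which $v$ is, respectively is not, a source. Then $\Inf_v=2h(1-h)\p{g(\omega^+)\ne g(\omega^-)}$. If these values differ, then for some $j$ we have $v\in I_J(y_j)$ in $\omega^-$, and so $\sigma(y_j)=v$ in $\omega^+$. Thus either $g(\omega^+)=v$, or $g(\omega^+)=*$ and $\omega^-\in\cE$. It follows that
\begin{equation}\label{eq:vinf}
\sum_{v\in V}\Inf_v\le2\p{\cE}+2h\sum_{j=1}^r\E{J(y_j)\one_\cE}.
\end{equation}

Now fix all coordinates except the weight of an edge $e$. If the forest depends on this weight, there is a unique edge $f$ with the following property. The forest is some $F_e\ni e$ when $e$ is lighter than $f$, and is $F_f=F_e-e+f$ when $e$ is heavier than $f$. Let $\cT(e,f,u)$ be the event, depending on the coordinates other than $e$ and $f$, that if both edges are given weight $u$ then the two ways of breaking the tie give different forests. Let $g_e$ and $g_f$ be the values of $g$ when $e$, respectively $f$, is ranked first. Integrating over the weight of $f$,
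\[
\sum_{e\in E}\Inf_e=2\sum_{e\ne f}\int_0^1u(1-u)\,\p{\cT(e,f,u),\ g_e\ne g_f}\,du .
\]
The event $\cT(e,f,u)$ is symmetric in $e$ and $f$, so at the cost of a factor $2$ we may add the condition $g_e\ne*$. Then $e$ lies on one of the paths $\gamma(y_j)$ of $F_e$, since otherwise all these paths would survive in $F_f$ and $g_f$ would equal $g_e$. Drop the factor $1-u$, and read $u$ as the probability that $e$ is lighter than $f$. As $f$ is unique, we obtain
\begin{equation}\label{eq:einf}
\sum_{e\in E}\Inf_e\le4\sum_{e\in E}\p{\cE,\ e\in\gamma(y_1)\cup\dots\cup\gamma(y_r)}\le4rL\,\p{\cE}.
\end{equation}

Insert \eqref{eq:vinf} and \eqref{eq:einf} into \eqref{eq:osss} and sum over $y_2,\dots,y_r$. By transitivity and symmetry, the $r$ terms of the sum in \eqref{eq:vinf} contribute equally. With $N=N(o)$, H\"older's inequality gives
\[
\E{N^r}\le\frac{Cr}{h}\,\E{(L+hJ)N^{r-1}}\le\frac{Cr}{h}\,\big(L+h\|J\|_r\big)\,\|N\|_r^{r-1}.
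\]
The result follows since $h\|J\|_r\le Cr$.
\end{proof}

\subsection{Critical percolation and the key estimate}
From here to the end of Section~\ref{sec:key}, $G$ has degree $d$ and satisfies \eqref{eq:T}. The constants $c,C>0$ depend only on $D$ and may change from line to line. We assume that $n$ is large in terms of $D$, as Theorem~\ref{thm:size} is trivial otherwise.

Take the weights exponential with mean $d$, so an edge is $\beta$-open with probability $1-e^{-\beta/d}\le\beta/d$. Let $\chi(\beta)$ and $\nabla(\beta)$ be the two sums in \eqref{eq:T} at level $\beta$. Let $\beta_c$ be the level corresponding to the parameter $p$ in \eqref{eq:T}, and write $\tau=\tau_p$ and $\chi_c=\chi(\beta_c)$. The matrix $\tau$ is positive semidefinite, being the expectation of $\sum_\cC\one_\cC\one_\cC^{\top}$ over clusters $\cC$. Hence
\begin{equation}\label{eq:psd}
\max_{x,y}\tau^3(x,y)\le D\qquad\text{and}\qquad n/D^3\le\chi_c^3\le\operatorname{tr}\tau^3\le Dn .
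\end{equation}

We use the BK inequality and Russo's formula freely \cite{Grimmett}, and also the fact that a cluster in a subgraph is dominated by the corresponding cluster in $G$. The tree-graph inequalities \cite{AN} state that at any level, with $\cC$ the cluster of $o$,
\[
\p{x\lr y\lr z}\le\sum_w\p{x\lr w}\p{w\lr y}\p{w\lr z},\qquad \E{|\cC|^r}\le(2r-3)!!\,\chi^{2r-1}.
\]
We also need two inequalities of Hutchcroft \cite[Theorems 1.1 and 1.3]{Hutchcroft}, the second based on a method of Dewan and Muirhead. They hold on connected unimodular transitive graphs, and so on finite transitive ones. In the form we use them,
\begin{align}
\chi'(\beta)&\ge\frac{\chi(\beta)^2}{12\beta^2\nabla(\beta)^2}&&\text{if }\chi(\beta)\ge2\nabla(\beta),\label{eq:H1}\\
\p{\text{the $\beta$-cluster of $o$ has size}\ge s}&\le\Big(\frac2s+\frac{4(\beta-q)^2}{q}\Big)\chi(q)&&\text{if }0<q\le\beta.\label{eq:H2}
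\end{align}

Put $\eps_0=1/(2D)$. For $1/\chi_c\le\eps\le\eps_0$ define $q_\eps$ by $\chi(q_\eps)=1/\eps$. For $\eps>0$ let
\[
\beta(\eps)=\beta_c+6\eps\ \text{ if }\eps\le\eps_0/2,\qquad\beta(\eps)=\infty\ \text{ otherwise.}
\]

\begin{lem}\label{lem:mf}
{\rm(i)} We have $1/2\le\beta_c\le C$ and $\chi'(\beta_c)\ge c\chi_c^2$.

{\rm(ii)} If $1/\chi_c\le\eps\le\eps_0$, then $1/2\le q_\eps\le\beta_c\le q_\eps+C\eps$.

{\rm(iii)} If $\eps\ge1/\chi_c$ and $u\ge\eps^{-2}$, the $\beta(\eps)$-cluster $\cC$ of $o$ satisfies $\E{\min(1,|\cC|/u)}\le C\eps$.
\end{lem}
\begin{proof}
Counting paths gives $\chi(\beta)\le1/(1-\beta)$ for $\beta<1$, so $\beta_c\ge q_\eps\ge1/2$. If $\beta\le\beta_c$ and $\chi(\beta)\ge2D$, then integrating \eqref{eq:H1} gives
\[
1/\beta-1/\beta_c\le12D^2/\chi(\beta).
\]
So (i) and (ii) follow once $\beta_c\le C$. For this it suffices to find $b\in[48D^2,C]$ with $\chi(b)\ge b^2/2$, because the last display then forces $\beta_c\le2b$.

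Let $a=\lceil48D^2\rceil$. If $d\ge2a^2$, grow an $a$-open self-avoiding path from $o$ greedily. Each of the first $a^2$ steps fails with probability at most $e^{-a/2}$, so $b=a$ works. If $d<2a^2$, choose an integer $b\ge a$ with $b^2e^{-b/(2a^2)}\le1/2$. Then a fixed tree on $b^2$ vertices containing $o$ is $b$-open with probability at least $1/2$.

Part (iii) is trivial if $\eps>\eps_0/2$. Otherwise, for $\eps_0^{-2}\le s\le\eps^{-2}$, apply \eqref{eq:H2} with $q=q_{1/\sqrt s}$ to get $\p{|\cC|\ge s}\le Cs^{-1/2}$. This bound is trivial for smaller $s$. Now integrate over $0<s\le\eps^{-2}$.
\end{proof}

Given a real $K\ge1$ and an integer $t\ge1$, define
\begin{equation}\label{eq:epsi}
\eps_i=K^{1/2}t^{1/4}i^{-3/4}\qquad\text{and}\qquad\cG=\{W_i\le\beta(\eps_i)\text{ for all }i\le t\}.
\end{equation}
For $1\le m\le t$ we have
\begin{equation}\label{eq:epsfacts}
\eps_m^2\ge K/t,\qquad1\le\eps_mm\le\sqrt{Kt},\qquad\eps_m^2m=K(t/m)^{1/2},\qquad\sum_{i\le m}\eps_i\le4\eps_mm .
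\end{equation}
In particular, $\eps_m\ge1/\chi_c$ if $Kt\le\chi_c^2$.

\begin{prop}\label{prop:key}
If $Kt\le\chi_c^2$, then $\p{\cG^c}\le C\exp(-cK^{1/6})$.
\end{prop}

We prove this in Section~\ref{sec:key}. The next lemma turns it into a bound on the depth.

\begin{lem}\label{lem:depth}
Suppose that $Kt\le\chi_c^2$, and that vertices are sources independently with probability $h\le K/t$. Then $\|\ell(o)\one_{\cG\cap\{J\le t\}}\|_r\le Cr\sqrt{Kt}$ for all $r\ge1$.
\end{lem}
\begin{proof}
Let $m\le t$ be a power of $2$, and put $\eps=\eps_m$. On $\cG\cap\{J\le t\}$ let $\ell_m$ be the number of $i\in[m,2m)$ with $v_i\in\gamma(o)$; off this event let $\ell_m=0$. Let $\cC_i$ be the $\beta(\eps)$-cluster of $v_i$ in $G\setminus I_{i-1}$. For $m\le i<i'<2m$, write $i\to i'$ if $v_{i'}$ descends from $v_i$ along $\beta(\eps)$-open edges. This event lies in $\cF_{i'}$ and implies $v_{i'}\in\cC_i$.

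If $i_1<\dots<i_j$ are counted by $\ell_m$, then $i_1\to\dots\to i_j$ and $\cC_{i_j}$ contains a source. Both $1/h$ and $m$ are at least $\eps^{-2}$. So by Lemma~\ref{lem:mf}(iii), given $\cF_i$, the cluster $\cC_i$ contains a source with probability at most $C\eps$, and the expected number of $i'$ with $i\to i'$ is at most $C\eps m$. Summing over $i_j,i_{j-1},\dots,i_1$ in turn,
\[
\E{\binom{\ell_m}{j}}\le m(C\eps m)^{j-1}C\eps=(C\eps m)^j .
\]
Hence $\E{(1+1/(2C\eps m))^{\ell_m}}\le2$, which gives $\|\ell_m\|_r\le Cr\eps_mm=CrK^{1/2}(tm)^{1/4}$. Sum over $m$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We may assume that $\lambda$ is large in terms of $D$.

For the upper tail we may also assume $\lambda\mu\le n$. Then $\mu=(n/k)^{3/2}$ and $k\ge\lambda^{2/3}n^{1/3}$. A binomial set of density $h=k/(2n)$ has more than $k$ elements with probability at most $e^{-k/6}$. Since adding sources refines the partition, it suffices to prove the bound in the model of Section~\ref{sec:osss}.

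Take $K=\lambda^{1/4}$, $r=\lceil K\rceil$ and $t=\lfloor K/h\rfloor$. Then $Kt\le2\lambda^{-1/6}n^{2/3}\le\chi_c^2$. By Proposition~\ref{prop:key}, Lemma~\ref{lem:depth} and Markov's inequality, with $L=C\lambda^{1/2}h^{-1/2}$ for a suitable $C$,
\[
\p{\ell(o)>L}\le\p{\cG^c}+\p{J>t}+e^{-r}\le C\exp(-c\lambda^{1/24}).
\]
Proposition~\ref{prop:osss} gives $\|N(o)\|_r\le C\lambda^{3/4}\mu$, so $\p{N(o)\ge\lambda\mu/2}\le e^{-r}$. Now apply \eqref{eq:half}.

For the lower tail we may assume $\lambda\le\mu$. Take $K=\lambda^{1/6}$ and $k'=\max(k,\lceil D^2K^2n^{1/3}\rceil)\le n$. It suffices to prove the bound, with the same $\mu$, for $k'$ sources. Put $u=n/k'$, so that $u^{3/2}\ge cK^{-3}\mu\ge cK^3$. Let $t=\lfloor Ku\rfloor$ and $j=\lceil u/K\rceil$. Then $Kt\le\chi_c^2$, and by \eqref{eq:J} and Proposition~\ref{prop:key} the event $\cG\cap\{j\le J\le t\}$ has probability at least $1-C/K$.

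Let $\eps=K^{3/2}u^{-1/2}\ge\eps_j$. On the above event, Fact~\ref{fact:prim}(ii) shows that $v_j,\dots,v_t$ lie in one $\beta(\eps)$-cluster. Thus $\sigma(o)$ lies in a $\beta(\eps)$-cluster of size at least $u\ge\eps^{-2}$. By Lemma~\ref{lem:mf}(iii), the expected number of sources in such clusters is at most $Ck'\eps$. Those of their trees which have size at most $\mu/\lambda$ cover at most $Ck'\eps\mu/\lambda$ vertices on average. By transitivity,
\[
\p{|T(o)|\le\mu/\lambda}\le\frac CK+\frac{C\eps\mu}{u\lambda}\le\frac CK+\frac{CK^{9/2}}{\lambda}\le C\lambda^{-1/6}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\gg n^{1/3}$, then $M_n/n\to0$ by \eqref{eq:Mbound}. If $k=O(n^{1/3})$ along a subsequence, then $\mu$ has order $n$ there, and the lower tail bound prevents $M_n/n\to0$. This proves (a).

For (b), suppose first that $k\ll n^{1/3}$. Apply \eqref{eq:U} with $m_n=n/k$, and let $\beta_n^*$ be the level corresponding to $p_n$. Fix $K$, and put $t=\lfloor\chi_c^2/K\rfloor$ and $\eps=\eps_{\lceil t/2\rceil}$. Then $t$ has order $n^{2/3}$ and $\eps$ has order $n^{-1/3}$. By Lemma~\ref{lem:mf}(iii), the largest $\beta(\eps)$-cluster has expected size at most $\eps^{-2}+C\eps n=O(n^{2/3})$. Hence $\beta_n^*\ge\beta(\eps)$ for large $n$.

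On $\cG$, the vertex $v_t$ lies in a $\beta(\eps)$-cluster of size at least $t/2$. By \eqref{eq:U} and Proposition~\ref{prop:key}, with probability at least $1-C\exp(-cK^{1/6})-o(1)$, both $I_t(X)$ and $I_t(Y)$ therefore meet $\cC^{(1)}$. These three sets are independent of $\cS$ and have size $o(n/k)$ in probability, so with high probability they contain no source. Each then lies within one tree, by Fact~\ref{fact:prim}, and so $\sigma(X)=\sigma(Y)$. As $K$ is arbitrary, \eqref{eq:XY} gives $M_n/n\to1$.

For the converse, write $\delta(k)=\p{\sigma(X)\ne\sigma(Y)}$ when there are $k$ sources. For $2\le k\le k'$, obtain $k$ sources as a uniformly random subset of $k'$ sources. If the sources of $X$ and $Y$ are both retained, they remain their sources, by Fact~\ref{fact:prim}(i). Therefore
\[
\delta(k')\le\frac{k'(k'-1)}{k(k-1)}\,\delta(k).
\]
Suppose that $M_n/n\to1$, so that $\delta(k)\to0$, and that $k/n^{1/3}$ is bounded below along a subsequence. Along it we can then choose $k'\ge k$ with $k'\gg n^{1/3}$ and $\delta(k')\to0$. This contradicts (a).
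\end{proof}

\section{\bf Proof of Proposition~\ref{prop:key}}\label{sec:key}

Define the \emph{capacity} of a non-empty set $A\subseteq V$ by
\[
1/\cp(A)=\min\{\ip{f}{\tau f}:\ f\text{ a probability measure on }A\}.
\]
It is increasing in $A$. The proof has four steps. We first show that an invasion which has stayed near criticality has large capacity. We then show that a set of large capacity is easily reached by critical clusters. From this we deduce that an invasion of large capacity is unlikely to need a heavy edge. The last step applies these statements alternately along dyadic times.

In the first three steps we fix $\eps\in[1/\chi_c,\eps_0]$ and write $q=q_\eps$.

\subsection{Step 1: the invaded set has large capacity}

\begin{lem}\label{lem:cap}
For each $B\ge1$ there are $c,C>0$, depending on $B$ and $D$, such that if $m\le n$ and $\Lambda:=\eps^2m\ge1$, then
\[
\p{I_m\text{ meets at most }B\eps m\text{ $q$-clusters, and }\cp(I_m)<c\Lambda^{1/3}\eps^{-2}}\le C\exp(-c\Lambda^{2/3}).
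\]
\end{lem}
\begin{proof}
List the $q$-clusters in order of invasion as $\cC_1,\cC_2,\dots$, followed by empty sets. Given the first $i$ clusters and the weights of the edges touching them, the weights in the rest of the graph have their original law. The next cluster is the $q$-cluster, in that subgraph, of a vertex which is already determined. For $\eta\in(0,1)$ to be chosen, call a cluster $\cC$ \emph{good} if
\[
|\cC|\ge\eta\eps^{-2}\qquad\text{and}\qquad\ip{\one_\cC}{\tau\one_\cC}\le\eta^{-1}\eps^{-2},
\]
and \emph{bad} otherwise. As $\tau(x,x)=1$, a good cluster has at most $\eta^{-1}\eps^{-2}$ vertices.

We first show that bad clusters carry little volume. The $q$-cluster $\cC$ of a given vertex in any subgraph satisfies
\[
\E{\min(|\cC|,\eta\eps^{-2})}\le C\sqrt\eta/\eps,\qquad\E{\ip{\one_\cC}{\tau\one_\cC}}\le D/\eps,\qquad\E{|\cC|^2e^{\eps^2|\cC|/4}}\le3\eps^{-3}.
\]
The first bound is Lemma~\ref{lem:mf}(iii) with $\eps/\sqrt\eta$ in place of $\eps$. The other two follow from the tree-graph inequalities, using $\sum_{j\ge0}(2j+1)!!\,4^{-j}/j!=2^{3/2}$ for the last. By the second bound, the second condition for goodness fails with probability at most $D\eta\eps$. Put $\xi=\frac18\eps^2|\cC|\one_{\{\cC\text{ bad}\}}$. By Cauchy--Schwarz,
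\[
\E{e^\xi-1}\le\E{\xi e^\xi}\le C\sqrt\eta\,\eps+\eps^2(3\eps^{-3})^{1/2}(D\eta\eps)^{1/2}\le C\sqrt\eta\,\eps,
\]
with $C$ depending only on $D$. So the bad clusters among the first $\lfloor B\eps m\rfloor$ have total size at least $m/2$ with probability at most $\exp(-\Lambda/16+CB\sqrt\eta\,\Lambda)$. Fix $\eta$ so that this is at most $e^{-\Lambda/32}$.

We next show that good clusters interact weakly. Let $Q_{ij}=\eps^2\ip{\one_{\cC_i}}{\tau\one_{\cC_j}}$ and $r=\lceil e^2D\eta^{-2}\Lambda^{2/3}\rceil$. Call $\cC_i$ \emph{crowded} if $Q_{ij}\ge\Lambda^{-1/3}$ for at least $r$ indices $j>i$. Condition on the first $i$ clusters, with $\cC_i$ good, and put $\nu=\eps^2\tau\one_{\cC_i}$. Then $Q_{ij}^2=\sum_{x,y\in\cC_j}\nu(x)\nu(y)$, and $\ip{\nu}{\tau\nu}\le D\eta^{-2}$ by \eqref{eq:psd}. Connections in distinct clusters occur disjointly. So by the BK inequality, the sum of $Q_{ij_1}^2\cdots Q_{ij_r}^2$ over ordered $r$-tuples of distinct indices greater than $i$ has conditional expectation at most $\ip{\nu}{\tau\nu}^r$. Thus $\cC_i$ is crowded with conditional probability at most
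\[
(D\eta^{-2}\Lambda^{2/3})^r/r!\le e^{-r}.
\]
Each $\cC_i$ is good with probability at most $\eps/\eta$, by Markov's inequality. Hence one of the first $\lfloor B\eps m\rfloor$ clusters is both good and crowded with probability at most $B\Lambda\eta^{-1}e^{-r}$.

Suppose that neither exceptional event occurs and that $I_m$ meets at most $B\eps m$ clusters. Then $I_m$ meets at least $\eta\Lambda/2$ good clusters, and contains all but at most one of them. We may assume $\Lambda\ge4/\eta$, so the number $s$ of good clusters contained in $I_m$ is at least $\eta\Lambda/4$. For two good clusters, $Q_{ij}\le1/\eta$ by Cauchy--Schwarz. The union $A$ of these $s$ clusters therefore satisfies $|A|\ge s\eta\eps^{-2}$ and
\[
\eps^2\ip{\one_A}{\tau\one_A}\le s^2\Lambda^{-1/3}+s(2r+1)/\eta\le Cs^2\Lambda^{-1/3}.
\]
The uniform measure on $A$ now shows that $\cp(I_m)\ge c\Lambda^{1/3}\eps^{-2}$.
\end{proof}

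\subsection{Step 2: reaching a set of large capacity}
In this step, clusters and connections are at level $\beta_c$ unless stated otherwise. For disjoint $A,A'\subseteq V$, let $\se(A,A')$ be the number of edges between them divided by $d$. For $z\notin A$, let $\cC^A(z)$ be the cluster of $z$ in $G\setminus A$, and let $\chi^A(z)$ be its expected size. Put
\[
\Psi(A)=\sum_{z\notin A}\E{1-\exp\big(-\eps\,\se(\cC^A(z),A)\big)}.
\]
This is the expected number of vertices outside $A$ which are connected to $A$ if the edges leaving $A$ are opened only at level $\eps$.

\begin{lem}\label{lem:hit}
If $\cp(A)\ge\eps^{-2}$, then $\Psi(A)\ge c\chi_c\cp(A)^{1/2}-|A|$.
\end{lem}
\begin{proof}
Let $Z$ contain each vertex independently with probability $1-e^{-\eps^2}$, independently of the weights. By Lemma~\ref{lem:mf}(iii), $\theta:=\p{o\lr Z}\le C\eps$. We claim that, conversely, for every $H\subseteq V$ and $v\notin H$,
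\begin{equation}\label{eq:twoscale}
\p{\cC^H(v)\cap Z\ne\emptyset}\ge c\eps\,\chi^H(v)/\chi_c .
\end{equation}
Let $\cC$ be the $q$-cluster of $v$ in $G\setminus H$. Given $\cC$, each edge of $G\setminus H$ leaving it is $\beta_c$-open with probability at most $(\beta_c-q)/d$. Splitting an open path at its last exit from $\cC$ gives
\[
\chi^H(v)\le\big(1+(\beta_c-q)\chi_c\big)\E{|\cC|}\le C\eps\chi_c\,\E{|\cC|}.
\]
The tree-graph inequality gives $\E{|\cC|^2}\le\eps^{-2}\E{|\cC|}$. So $\cC$ meets $Z$ with probability at least $\eps^2\E{|\cC|}-\frac12\eps^4\E{|\cC|^2}\ge\frac12\eps^2\E{|\cC|}$, and \eqref{eq:twoscale} follows.

For a vertex $z$ and an oriented edge $(a,v)$, let $\cB(z,a,v)$ be the event that $av$ is open and that, once it is closed, $z\lr a$, $a\not\lr v$ and $v\lr Z$. Thus $av$ is a bridge of the cluster $\cC(z)$ of $z$, and its far side meets $Z$. Closing the edge and conditioning on $\cC(z)$, we get from \eqref{eq:twoscale} that
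\[
\sum_{(a,v)}\p{\cB(z,a,v)}\ge(e^{\beta_c/d}-1)\frac{c\eps}{\chi_c}\,{\mathbf E}\Bigg[\sum_{(a,v):\,a\in\cC(z),\,v\notin\cC(z)}\chi^{\cC(z)}(v)\Bigg]\ge c\eps\chi_c .
\]
The last inequality uses Lemma~\ref{lem:mf}(i) and Russo's formula, by which the expectation equals $d\chi'(\beta_c)$. By transitivity, the sum is the same if we fix $a$ and sum over $z$ and $v$. Let $f$ be a minimizing measure for $\cp(A)$, and put $Y_z=\sum_{(a,v)}f(a)\one_{\cB(z,a,v)}$. Then
\begin{equation}\label{eq:first}
\sum_z\E{Y_z}\ge c\eps\chi_c .
\end{equation}

Suppose that $\cB(z,a,v)$ and $\cB(z,a',v')$ both occur. The far sides of the two bridges are nested (possibly equal) or disjoint. If the first contains the second, then $v$ is determined by $z,a,a',v'$ and the configuration, and the events
\[
z\lr a,\quad a\lr a',\quad a'v'\text{ open},\quad v'\lr Z
\]
occur disjointly. If the far sides are disjoint, then for some vertex $w$ the events
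\[
z\lr w,\quad w\lr a,\quad w\lr a',\quad av\text{ open},\quad a'v'\text{ open},\quad v\lr Z,\quad v'\lr Z
\]
occur disjointly. By the BK inequality,
\[
\sum_z\E{Y_z^2}\le2\chi_c\beta_c\theta\,\ip{f}{\tau f}+\chi_c(\beta_c\theta)^2\ip{f}{\tau^2f}.
\]
Here $\ip{f}{\tau f}=1/\cp(A)\le\eps\cp(A)^{-1/2}$. By Cauchy--Schwarz and \eqref{eq:psd},
\[
\ip{f}{\tau^2f}\le\ip{f}{\tau f}^{1/2}\ip{f}{\tau^3f}^{1/2}\le(D/\cp(A))^{1/2}.
\]
So $\sum_z\E{Y_z^2}\le C\chi_c\eps^2\cp(A)^{-1/2}$. Together with \eqref{eq:first}, this gives
\begin{equation}\label{eq:second}
\sum_z\p{Y_z>0}\ge c\chi_c\cp(A)^{1/2}.
\end{equation}

Finally, let $z\notin A$ and suppose that $Y_z>0$. Then an open path leads from $z$ to a point of $Z$ outside $\cC^A(z)$. When it leaves $\cC^A(z)$ for the last time, it steps into $A$. Conditioning on $\cC^A(z)$ affects neither the edges from this cluster to $A$ nor the edges not touching it. Hence
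\[
\p{Y_z>0\mid\cC^A(z)}\le\min\big(1,\beta_c\theta\,\se(\cC^A(z),A)\big)\le C\big(1-e^{-\eps\,\se(\cC^A(z),A)}\big).
\]
The left side of \eqref{eq:second} is therefore at most $|A|+C\Psi(A)$, and the lemma follows.
\end{proof}

\subsection{Step 3: sprinkling}
Colour each vertex green independently with probability $1-e^{-\eps/\chi_c}$. For $A\subseteq V$, let $\Gamma^A$ be the union of those $(\beta_c+\eps)$-clusters of $G\setminus A$ which contain a green vertex. The proof of the next lemma uses the conditioning of Duminil-Copin and Tassion \cite{DT}.

\begin{lem}\label{lem:DT}
For every non-empty $A\subseteq V$, we have $\E{e^{-2\eps\,\se(A,\Gamma^A)}}\le\exp(-c\eps\Psi(A)/\chi_c)$.
\end{lem}
\begin{proof}
For $0\le s\le\eps$, consider the following percolation, with law ${\mathbf P}_s$. Edges of $G\setminus A$ are opened at level $\beta_c+s$, and edges leaving $A$ at level $\eps+s$. Vertices outside $A$ are green with probability $1-e^{-s/\chi_c}$. Let $\Gamma$ be the set of vertices joined to a green vertex by an open path in $G\setminus A$, and let $\cD$ be the event that no open edge joins $A$ to $\Gamma$. The quantity to be bounded is ${\mathbf P}_\eps(\cD)$.

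For $H\subseteq V\setminus A$, let $R(H)$ be the set of vertices outside $A$ joined to $A$ by an open path avoiding $H$. Set
\[
\varphi_s(H)={\mathbf E}_s\big[\se(A\cup R(H),H)+|R(H)|/\chi_c\big].
\]
The event $\cD$ is destroyed by opening an edge between $A\cup R(\Gamma)$ and $\Gamma$, or by colouring a vertex of $R(\Gamma)$ green. The event $\cD\cap\{\Gamma=H\}$ depends only on the colours and on the edges touching $H$, so it is independent of $R(H)$. Russo's formula thus gives
\[
-\frac{d}{ds}{\mathbf P}_s(\cD)=\sum_H{\mathbf P}_s(\cD,\ \Gamma=H)\,\varphi_s(H)\ge{\mathbf P}_s(\cD)\min_H\varphi_0(H),
\]
where we used that $\varphi_s(H)$ is increasing in $s$.

An open path from $A$ to a vertex outside $A\cup R(H)$ steps into $H$ when it leaves $A\cup R(H)$ for the last time. Conditioning on $R(H)$ and using $\eps\le\beta_c$, we find
\[
\Psi(A)={\mathbf E}_0|R(\emptyset)|\le{\mathbf E}_0|R(H)|+\beta_c\chi_c\,{\mathbf E}_0\big[\se(A\cup R(H),H)\big]\le C\chi_c\,\varphi_0(H).
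\]
Integrating over $s\in[0,\eps]$ completes the proof.
\end{proof}

\begin{lem}\label{lem:escape}
If $m$ is a positive integer with $\eps m\le\chi_c$, and $\kappa\ge1$, then
\[
{\mathbf P}\Big\{\cp(I_m)\ge\kappa^2\eps^{-2}\text{ and }\max_{m\le i<2m}W_i>\beta_c+3\eps\Big\}\le Ce^{-c\kappa}.
\]
\end{lem}
\begin{proof}
Note that $2m\le2\chi_c^2\le n$. Call the event in the statement $\cE$. Let $\cE_A$ be the event that $\cE$ occurs and $I_i=A$, where $i$ is the first index $i\ge m$ with $W_i>\beta_c+3\eps$. The events $\cE_A$ partition $\cE$, and $\cE_A$ depends only on the edges touching $A$.

Let $\Gamma=\Gamma^\emptyset$. Run the invasion from $o$ in $G\setminus\Gamma$ until it has at least $m$ vertices and no $(\beta_c+3\eps)$-open edge of $G\setminus\Gamma$ leaves it. Call the resulting set $A^*$. If $o\in\Gamma$, or if the component of $o$ in $G\setminus\Gamma$ has fewer than $m$ vertices, let $A^*=\emptyset$. Let $\cH$ be the event that no edge between $A^*$ and $\Gamma$ is $(\beta_c+3\eps)$-open. Given $\Gamma$ and the weights in $G\setminus\Gamma$, the edges leaving $\Gamma$ have independent weights conditioned to exceed $\beta_c+\eps$. Therefore
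\[
\E{\one_\cH\,e^{2\eps\,\se(A^*,\Gamma)}}=1 .
\]
If $\cE_A$ occurs and $A$ has no green vertex, then $\Gamma=\Gamma^A$, $A^*=A$, and $\cH$ occurs. The event $\cE_A$, the colours in $A$ and the set $\Gamma^A$ are independent, so
\[
1\ge\sum_A\p{\cE_A}\,e^{-\eps|A|/\chi_c}\,\E{e^{2\eps\,\se(A,\Gamma^A)}}.
\]
Each set $A$ which contributes has $\eps|A|/\chi_c\le2$ and $\cp(A)\ge\kappa^2\eps^{-2}$. By Lemma~\ref{lem:hit}, it satisfies $\eps\Psi(A)/\chi_c\ge c\kappa-2$. By Lemma~\ref{lem:DT} and Jensen's inequality, the last expectation is then at least $ce^{c\kappa}$. This proves the lemma.
\end{proof}

\subsection{Step 4: iterating over scales}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\cG_m$ be the event that $W_i\le\beta(\eps_i)$ for all $i<m$. Then $\cG^c$ is contained in the union of the events $\cG_m\setminus\cG_{2m}$ over powers of two $m\le t$. Fix such an $m$, and put $\eps=\eps_m$ and $\Lambda=\eps^2m=K(t/m)^{1/2}$. It suffices to show that
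\begin{equation}\label{eq:onescale}
\p{\cG_m\setminus\cG_{2m}}\le C\exp(-c\Lambda^{1/6}).
\end{equation}
For $i<2m$ we have $\eps_i>\eps/2$. If $\eps>\eps_0$, the event in \eqref{eq:onescale} is therefore empty. So assume $\eps\le\eps_0$. The event then implies that $W_i>\beta_c+3\eps$ for some $i\in[m,2m)$. By \eqref{eq:epsfacts}, we also have $\eps\ge1/\chi_c$ and $\eps m\le\chi_c$.

Write $q=q_\eps$. The number of $q$-clusters meeting $I_m$ is $1+|\{i<m:W_i>q\}|$. By \eqref{eq:epsfacts}, at most $8\eps m/\eps_0$ indices $i<m$ have $\beta(\eps_i)=\infty$. Let $\xi_j$ be the number of edges from $v_j$ to $V\setminus I_j$ with weight in $(q,\beta_c+6\eps_j]$. On $\cG_m$, if $i<m$, $W_i>q$ and $\beta(\eps_i)<\infty$, then the edge of weight $W_i$ is counted by $\xi_j$ for some $j\le i$.

Given $\cF_j$, the variable $\xi_j$ is binomial with mean at most $\beta_c-q+6\eps_j$, which is at most $C\eps_j$ for $j<m$. So $\E{\exp(\sum_{j<m}\xi_j)}\le e^{C\eps m}$. Hence there is $B=B(D)$ such that
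\[
\p{\cG_m,\ I_m\text{ meets more than }B\eps m\text{ $q$-clusters}}\le e^{-\eps m}\le e^{-\Lambda}.
\]
Now apply Lemma~\ref{lem:cap}, and then Lemma~\ref{lem:escape} with $\kappa=c\Lambda^{1/6}$. This gives \eqref{eq:onescale}, which is trivial if $\kappa<1$.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:examples}}\label{sec:examples}

\subsection{The hypercube and the tori}
For the graphs in (i) and (ii), Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS} proved that the triangle diagram is bounded at the value of $p$ for which the expected cluster size is a small constant times $n^{1/3}$. This is \eqref{eq:T}.

For \eqref{eq:U} we use \cite{BBN} for the hypercube and \cite[Theorem 1.1]{BN} for the tori. These papers show that for each $\lambda\in\mathbb R$ there are parameters $p_n(\lambda)$ at which the ordered cluster sizes, multiplied by $an^{-2/3}$, converge in distribution. Here $a>0$ does not depend on $\lambda$, and the limit is that of $n^{-2/3}$ times the ordered component sizes of $G(n,1/n+\lambda n^{-4/3})$. As $\lambda\to\infty$, the first coordinate of the limit tends to infinity and the second tends to zero, in probability \cite{Luczak}. Given $m_n\gg n^{2/3}$, letting $\lambda=\lambda_n\to\infty$ slowly enough yields \eqref{eq:U}. So Theorem~\ref{thm:main} applies.

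\subsection{Random regular graphs}
These graphs are typically not transitive, but they can be explored directly. We use the configuration model, in which $d$ half-edges at each vertex are paired uniformly at random. It is simple with probability bounded away from zero. Given this, it is a uniformly random regular graph, which is connected with high probability \cite{Wormald}. It therefore suffices to bound probabilities in the configuration model of events intersected with connectivity, and we leave this intersection implicit.

Take the weights uniform on $[0,1]$ and put $p_c=1/(d-1)$. Constants now depend on $d$. Let $K\ge1$ and $t\le n^{2/3}$, let $\eps_i$ be as in \eqref{eq:epsi}, and redefine
\[
\cG=\{W_i\le p_c+\eps_i\text{ for all }i\le t\}.
\]
At step $i$ of an invasion, we pair the unpaired half-edges at $v_i$ and reveal the weights of the new edges. A vertex is \emph{seen} if it is the starting vertex or lies on a revealed edge.

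\begin{lem}\label{lem:rr1}
We have $\p{\cG^c}\le CK^{-1/2}$.
\end{lem}
\begin{proof}
Let $R_i$ be the number of pairings in the first $i$ steps which lead to a vertex already seen. For $i\le2t$ we have $\E{R_i}\le Ci^2/n\le C\sqrt i$. The other pairings form a tree. So at most $i+R_i$ edges lie inside $I_i$, and at least $(d-1)i-R_i$ edges are revealed in the first $i$ steps.

The revealed weights form an initial segment of an independent uniform sequence. Let $S_j(p)$ count the terms at most $p$ among its first $j$ terms. If $W_i>p$, then every $p$-open edge touching $I_i$ lies inside $I_i$, so $S_{(d-1)i}(p)\le i+2R_i$.

Let $m\le t$ be a power of two and let $p=p_c+\eps_m/2$, which we may assume is less than $1$. For $m\le i<2m$ we have $p\le p_c+\eps_i$ and $\E{S_{(d-1)i}(p)}\ge i+\eps_mm$. By Markov's inequality for $R_{2m}$ and Kolmogorov's maximal inequality, the probability that $W_i>p$ for some such $i$ is at most $C/(\eps_m\sqrt m)=CK^{-1/2}(m/t)^{1/4}$. Sum over $m$.
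\end{proof}

The next lemma rests on an observation of Jackson and Read \cite{JR}: one long invasion can enter another only through an edge of nearly critical weight.

\begin{lem}\label{lem:rr2}
For independent uniformly random vertices $X$ and $Y$,
\[
\p{I_t(X)\cap I_t(Y)\ne\emptyset}\le CK^{-1/2}+CK^{1/2}t^{3/2}/n .
\]
\end{lem}
\begin{proof}
Run $t$ steps from $X$, and let $B_i(p)$ be the number of $p$-open edges leaving $I_i(X)$. The invasion uses one of these edges whenever there is one. So $B_{i+1}(p)\le(B_i(p)-1)^++\xi_{i+1}$, where the $\xi_i$ may be taken to be independent Binomial$(d-1,\min(p,1))$ variables. Iterating, and applying Doob's maximal inequality, we get for $\eps\ge0$
\[
\E{B_t(p_c+\eps)}\le d+{\mathbf E}\Big[\max_{1\le j\le t}\sum_{j<i\le t}(\xi_i-1)\Big]\le C(\eps t+\sqrt t).
\]

The vertex $Y$ has been seen with probability at most $Ct/n$. If it has not, run the invasion from $Y$ for $t$ steps or until it enters $I_t(X)$. Suppose that it does enter, along an edge from a vertex $w$, and that $\cG$ holds for $Y$. Then $w\ne Y$, so $w$ has a parent $v_i$ in the second invasion. The edge $v_iw$ has no endpoint in $I_t(X)$, so it was created at step $i$ of the second exploration. The entering edge is used after this step, so its weight is at most $p_c+\eps_i$.

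Thus some pairing at step $i$ led to the outer endpoint of one of the $B_t(p_c+\eps_i)$ edges counted above. Given the first exploration, this has probability at most $CB_t(p_c+\eps_i)/n$. By \eqref{eq:epsfacts}, the sum over $i\le t$ has expectation at most $CK^{1/2}t^{3/2}/n$. Lemma~\ref{lem:rr1} bounds the probability that $\cG$ fails for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
If $k\gg n^{1/3}$, choose $t$ with $n/k\ll t\ll n^{2/3}$. By \eqref{eq:J}, with high probability $\sigma(X)\in I_t(X)$ and $\sigma(Y)\in I_t(Y)$. Since $K$ is arbitrary, Lemma~\ref{lem:rr2} gives $\p{\sigma(X)=\sigma(Y)}\to0$. So $M_n/n\to0$ by \eqref{eq:XY}.

If $k\ll n^{1/3}$, choose $\delta$ with $n^{-1/3}\ll\delta\ll1/k$. Nachmias and Peres \cite{NP} showed that at level $(1+\delta)p_c$, in probability, the largest cluster $\cC^{(1)}$ has size of order $\delta n$ and the second largest has size of order $\delta^{-2}\log(\delta^3n)$. These are $o(n/k)$ and $o(n^{2/3})$ respectively. Fix $K$ and take $t=\lfloor n^{2/3}\rfloor$. On $\cG$, for large $n$, the vertex $v_t$ lies in a $(1+\delta)p_c$-cluster of size at least $t/2$. So by Lemma~\ref{lem:rr1}, with probability at least $1-CK^{-1/2}-o(1)$, both $I_t(X)$ and $I_t(Y)$ meet $\cC^{(1)}$, and none of these three sets contains a source. Then $\sigma(X)=\sigma(Y)$ by Fact~\ref{fact:prim}. Hence $M_n/n\to1$ by \eqref{eq:XY}.
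\end{proof}

\section{\bf Conclusion}\label{sec:conc}

The main question left open is whether the triangle condition is needed for the absence of a giant tree. We conjecture that $k\gg n^{1/3}$ implies $M_n/n\to0$ on every sequence of connected transitive graphs. In this generality our methods give only a weaker statement. Since $\ell(o)\le J$ whenever there is a source, Proposition~\ref{prop:osss} and \eqref{eq:half} show that $|T(o)|$ is at most of order $(n/k)^2$ in probability, so $k\gg n^{1/2}$ suffices.

We have also left open which graphs satisfying \eqref{eq:T} have a unique emerging giant. It seems plausible that bounded degree, or edge-transitivity, is enough. The exponents $1/24$ and $1/6$ in Theorem~\ref{thm:size}, and so the power of the logarithm in \eqref{eq:Mbound}, have not been optimized.

Finally, our sources are placed uniformly at random. On the complete graph and on random regular graphs this is no restriction. On the hypercube and on tori it would be interesting to treat deterministic sets of sources, for which a suitable capacity should presumably take the place of $k$.

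\end{document}
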